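\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\CB}{\mathcal{C}}
\newcommand{\vfi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\title{A short proof of the growth criterion for $p$th means of
subharmonic functions in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I.~Chyzhykov characterized the growth of the $p$th means, $1<p<\infty$, of a
subharmonic function bounded from above in the unit disc by means of its
complete measure. We give a short elementary proof of this criterion. One
formula for the Green and Poisson kernels shows that the potential is
comparable, at every point, with an integral of the complete measures of
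Euclidean discs. Packing these discs into a Carleson box reduces the theorem
to the convergence of a Beta integral. The argument gives the sharp order of
the constant in $p$, and it extends to all $p>0$.
\end{abstract}

\section{Introduction and main results}

\subsection{Some results on logarithmic means of Blaschke products}

This note concerns the relation between the integral means of a subharmonic
function in $\D=\{z:|z|<1\}$ and the distribution of its mass near
$\partial\D$. We write $D(z,s)=\{\zeta:|\zeta-z|<s\}$ and, for $0<p<\infty$,
\[
\|F\|_p=\biggl(\frac1{2\pi}\int_0^{2\pi}|F(\vfi)|^p\,d\vfi\biggr)^{1/p},
\qquad m_p(r,u)=\|u(re^{i\,\cdot})\|_p,\quad 0<r<1.
\]

The subject goes back to A.~Zygmund's problem of deciding, from the zeros of a
Blaschke product $B$, whether $m_2(r,\log|B|)$ is bounded. G.~MacLane and
L.~Rubel \cite{MR} solved it in terms of Fourier coefficients. They also found
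a test which involves only the number $n(r,B)$ of zeros in $|z|\le r$.

\begin{atheorem}[\cite{MR}]
The estimate $n(r,B)=O((1-r)^{-1/2})$ implies that $m_2(r,\log|B|)$ is
bounded. The converse holds when finitely many radii carry all the zeros.
\end{atheorem}

C.~N.~Linden \cite{Li} replaced the radii by Stolz angles, and Ya.~Mykytyuk
and Ya.~Vasyl'kiv \cite{MV} announced boundedness criteria for other values
of $p$. A geometric criterion for all $p\in(1,\infty)$, which also covers
power growth and arbitrary subharmonic functions bounded from above, is due to
I.~Chyzhykov \cite{Ch}. Our aim is to simplify its proof.

\subsection{Complete measure and main results}

Let $SH^\infty$ consist of the subharmonic functions $u\not\equiv-\infty$ in
$\D$ which are bounded from above. By the theorems of Riesz and Herglotz (see
\cite[Ch.~3]{HK}), such a function can be written as $u=c-v$, where $c$ is a
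constant and
\begin{equation}\label{e:v}
v(z)=\int_{\D}\log\frac{|1-z\bar\zeta|}{|z-\zeta|}\,d\mu(\zeta)
+\frac1{2\pi}\int_{\partial\D}\frac{1-|z|^2}{|z-\zeta|^2}\,d\psi(\zeta).
\end{equation}
Here $\mu$ and $\psi$ are nonnegative Borel measures, $\mu$ is the Riesz
measure of $u$, $\int_\D(1-|\zeta|)\,d\mu(\zeta)<\infty$, and $\psi$ is finite.
We fix any such representation. The \emph{complete measure} of $u$, a notion
due to A.~Grishin \cite{Gr}, is the finite measure $\lambda$ carried by $\Dc$
and given by
\[
d\lambda=(1-|\zeta|)\,d\mu\ \text{ in }\D,\qquad
d\lambda=d\psi\ \text{ on }\partial\D.
\]
For $0<t<1$ consider the Carleson boxes
\[
\CB(\vfi,t)=\{\rho e^{i\theta}:\ 1-t\le\rho\le1,\ |\theta-\vfi|\le\pi t\},
\]
and for $t\ge1$ let $\CB(\vfi,t)=\Dc$. Put
\[
\Lambda_p(t)=\bigl\|\lambda(\CB(\,\cdot\,,t))\bigr\|_p,\qquad t>0.
\]
The following two statements are Theorems 1 and 2 of \cite{Ch}.

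\begin{theorem}[Chyzhykov]\label{t:1}
Suppose that $1<p<\infty$, $0<\gamma\le1$, and that $u\in SH^\infty$ has
complete measure $\lambda$. Then
\begin{equation}\label{e:growth}
m_p(r,u)=O((1-r)^{\gamma-1}),\quad r\uparrow1,
\end{equation}
if and only if
\begin{equation}\label{e:box}
\Lambda_p(t)=O(t^\gamma),\quad 0<t<1.
\end{equation}
\end{theorem}

\begin{theorem}[Chyzhykov]\label{t:2}
For the same $p$ and $\gamma$, a bounded analytic function $f\not\equiv0$ in
$\D$ satisfies $m_p(r,\log|f|)=O((1-r)^{\gamma-1})$, $r\uparrow1$, if and only
if the complete measure of $\log|f|$ satisfies \eqref{e:box}.
\end{theorem}

Theorem~\ref{t:2} is the case $u=\log|f|$ of Theorem~\ref{t:1}.

In \cite{Ch} the potential is split into the contributions of a
pseudohyperbolic disc and of its complement. The first is treated with
H\"older's inequality, an $L^p$ estimate for a logarithmic kernel taken from
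earlier work, and a lemma comparing integrals of the types
$\int\nu^{p-1}\,d\nu$ and $\int\nu^p\,d\theta$. The second is treated with a
dyadic decomposition and H\"older's inequality again. Necessity needs a
separate lower estimate of the kernel. Chyzhykov and M.~Voitovych \cite{CV}
follow the same scheme in the unit ball of $\mathbb C^n$.

The proof below does not split the potential, and it needs none of these
auxiliary results. Both implications are read off from one pointwise estimate,
Proposition~\ref{p:1}. Apart from \eqref{e:v}, the only tools are Tonelli's
theorem and Minkowski's integral inequality.

\smallskip
{\bf Remark.} The use of a single kernel on $\Dc$, integrated against
$\lambda$, comes from \cite{Gr,Ch}. So does the idea, in \cite{Ch}, of proving
necessity by retaining the contribution of one box. Writing a potential as an
integral of the masses of concentric discs is a classical device, familiar
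from Jensen's formula. The simplification comes from applying this device to
$\lambda$, at all radii at once, and combining it with the packing inequality
of Lemma~\ref{l:1}.

\subsection{Other values of the parameters}

The same argument works in a wider range. For $\gamma>1$ the constant $c$
matters, so we state the result for $v$.

\begin{theorem}\label{t:3}
Let $v$ be given by \eqref{e:v}, $0<p<\infty$ and $0\le\gamma<2$. Then
$m_p(r,v)=O((1-r)^{\gamma-1})$, $r\uparrow1$, if and only if \eqref{e:box}
holds.
\end{theorem}

{\bf Remark.} The range $0\le\gamma<2$ corresponds to the range
$0\le\gamma<2n$ obtained in \cite{CV} for invariant Green potentials when
$n>1$ and $1<p<\frac{2n-1}{2n-2}$. Means of such potentials with $0<p\le1$ are
studied in \cite{CV2}. Our comparisons with \cite{Ch} refer to the preprint. We
have not consulted its journal version \cite{Ch20}, and we make no claim of
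priority for Theorem~\ref{t:3}.

\smallskip
Section~4 shows that $\gamma=2$ cannot be included, and that our constant has
the correct order as $p\to\infty$.

\section{The kernels and a representation by discs}

Throughout, $z=re^{i\vfi}\in\D$ and $\delta=1-r$.

\begin{proposition}\label{p:1}
For every $z\in\D$,
\begin{equation}\label{e:discs}
\frac{\delta}{4\pi}\int_0^\infty\frac{\lambda(D(z,s))}{s(s+\delta)^2}\,ds
\ \le\ v(z)\ \le\
16\,\delta\int_0^\infty\frac{\lambda(D(z,s))}{s(s+\delta)^2}\,ds .
\end{equation}
\end{proposition}

\begin{proof}[Proof of the proposition]
For $\zeta\in\Dc$ put
\[
q=(1-|z|^2)(1-|\zeta|^2)=|1-z\bar\zeta|^2-|z-\zeta|^2,\qquad
J(z,\zeta)=\int_{|z-\zeta|}^\infty\frac{ds}{s(s^2+q)}.
\]
Direct integration gives $qJ=\log\bigl(|1-z\bar\zeta|/|z-\zeta|\bigr)$ for
$|\zeta|<1$ (both sides are $+\infty$ at $\zeta=z$), and
$2J=|z-\zeta|^{-2}$ for $|\zeta|=1$. Thus \eqref{e:v} reads
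\begin{equation}\label{e:vJ}
v(z)=\int_{\Dc}(1-|z|^2)\,w(\zeta)\,J(z,\zeta)\,d\lambda(\zeta),
\end{equation}
where $w(\zeta)=1+|\zeta|$ in $\D$ and $w=1/\pi$ on $\partial\D$. Clearly
$\delta/\pi\le(1-|z|^2)w\le4\delta$.

If $s>|z-\zeta|$, then $s^2+q\ge|1-z\bar\zeta|^2\ge\delta^2$ and
$1-|\zeta|\le s+\delta$. Hence
\[
\tfrac14(s+\delta)^2\le\max\{s^2,\delta^2\}\le s^2+q
\le s^2+4\delta(s+\delta)\le4(s+\delta)^2 .
\]
Inserting these bounds in \eqref{e:vJ} and changing the order of integration,
we get \eqref{e:discs}.
\end{proof}

\section{Proofs}

In Theorem~\ref{t:1} we may replace $u$ by $v$, because
$|m_p(r,u)-m_p(r,v)|\le|c|$ and $\gamma\le1$. Moreover, since
$\Lambda_p\le\lambda(\Dc)$, condition \eqref{e:box} needs to be checked only
for small $t$, and it is equivalent to the existence of $A$ such that
\begin{equation}\label{e:A}
\Lambda_p(t)\le At^\gamma\quad\text{for all }t>0.
\end{equation}

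\begin{proof}[Sufficiency in Theorem~\ref{t:1}]
Fix $r\in[\frac12,1)$ and put $F_s(\vfi)=\lambda(D(re^{i\vfi},s))$. This
function is lower semicontinuous in $(s,\vfi)$, hence measurable.

\begin{lemma}\label{l:1}
If $p\ge1$, $s>0$ and $t=s+\delta$, then
$\|F_s\|_p\le(2s/t)^{1/p}\Lambda_p(t)$.
\end{lemma}

\begin{proof}[Proof of the lemma]
If $t\ge1$, then $s\ge r\ge\delta$. So $2s/t\ge1$, and it is enough to note
that $F_s\le\lambda(\Dc)=\Lambda_p(t)$.

Let $t<1$, that is, $s<r$. An open disc of radius $s$ centred on the circle
$|\zeta|=r$ lies in $\{|\zeta|>1-t\}$, and it subtends at the origin the angle
$2\arcsin(s/r)\le\pi s/r\le2\pi s$. The box $\CB(\vfi,t)$ has angular width
$2\pi t$, so it has room for $n=\lfloor t/s\rfloor\ge t/(2s)$ such discs side
by side. Precisely, with $\alpha_k=(2k-1)\pi s-\pi t$, the sets
$\Dc\cap D(re^{i(\vfi+\alpha_k)},s)$, $1\le k\le n$, are disjoint subsets of
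$\CB(\vfi,t)$. Therefore
\begin{equation}\label{e:pack}
\sum_{k=1}^nF_s(\vfi+\alpha_k)^p
\le\Bigl(\sum_{k=1}^nF_s(\vfi+\alpha_k)\Bigr)^p\le\lambda(\CB(\vfi,t))^p .
\end{equation}
Integration in $\vfi$ gives $n\|F_s\|_p^p\le\Lambda_p(t)^p$.
\end{proof}

Minkowski's integral inequality states that
$\|\int F_s\,d\sigma(s)\|_p\le\int\|F_s\|_p\,d\sigma(s)$ for $p\ge1$ and any
$\sigma$-finite nonnegative measure $\sigma$ \cite[\S A.1]{St}. Apply it to the
upper bound in \eqref{e:discs}, then use Lemma~\ref{l:1} and \eqref{e:A}, and
substitute $s=\delta x$:
\begin{equation}\label{e:beta}
m_p(r,v)\le16\,\delta\int_0^\infty\frac{\|F_s\|_p\,ds}{s(s+\delta)^2}
\le32A\,\delta^{\gamma-1}\int_0^\infty
\frac{x^{\frac1p-1}\,dx}{(1+x)^{\frac1p+2-\gamma}} .
\end{equation}
The last integral is Euler's $\mathrm B(\frac1p,2-\gamma)$. For $\gamma\le1$ it
is at most $\mathrm B(\frac1p,1)=p$, so
\begin{equation}\label{e:const}
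m_p(r,v)\le32\,pA\,(1-r)^{\gamma-1},\qquad \tfrac12\le r<1. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Necessity in Theorem~\ref{t:1}]
Every point of $\CB(\vfi,\delta)$ is at distance at most
$(1+\pi)\delta<5\delta$ from $z=re^{i\vfi}$. The lower bound in
\eqref{e:discs} therefore gives
\[
v(re^{i\vfi})\ge\frac{\delta}{4\pi}\,\lambda(\CB(\vfi,\delta))
\int_{5\delta}^\infty\frac{ds}{(s+\delta)^3}
=\frac{\lambda(\CB(\vfi,\delta))}{288\pi\delta}.
\]
Hence $\Lambda_p(\delta)\le288\pi\delta\,m_p(1-\delta,v)=O(\delta^\gamma)$ as
$\delta\downarrow0$.
\end{proof}

Theorems \ref{t:1} and \ref{t:2} are now proved.

\begin{proof}[Proof of Theorem~\ref{t:3}]
The proof of necessity above applies to $v$ for all $p>0$ and $\gamma\ge0$.
For $p\ge1$, sufficiency follows from \eqref{e:beta}, since the Beta integral
converges for $\gamma<2$.

Let $0<p<1$ and $\frac12\le r<1$. By concavity, the first inequality in
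\eqref{e:pack} holds with the extra factor $n^{1-p}$ on its right side. The
proof of Lemma~\ref{l:1} then yields $\|F_s\|_p\le(2s/t)\Lambda_p(t)$, where
$t=s+\delta$. Cut the integral in \eqref{e:discs} at the points $2^k\delta$,
$k\in\mathbb Z$. As $F_s$ is nondecreasing in $s$, we obtain
\[
v(re^{i\vfi})\le\frac{64}{\delta}\sum_{k\in\mathbb Z}
\frac{F_{2^k\delta}(\vfi)}{(1+2^k)^2}.
\]
The subadditivity of $\|\cdot\|_p^p$ and \eqref{e:A} give
\[
m_p(r,v)^p\le\bigl(128A\,\delta^{\gamma-1}\bigr)^p
\sum_{k\in\mathbb Z}\frac{2^{kp}}{(1+2^k)^{(3-\gamma)p}},
\]
and this series converges because $\gamma<2$.
\end{proof}

\section{Examples}

{\bf Example 1.} The factor $p$ in \eqref{e:const} has the right order. Let
$p\ge1$, $\frac12\le a<1$, $h=1-a$ and $v(z)=\log|(1-az)/(z-a)|$, so that
$\lambda$ is the mass $h$ at the point $a$. Then $\Lambda_p(t)=0$ for $t<h$, and
$\Lambda_p(t)\le ht^{1/p}\le h^{1/p}t$ for $t\ge h$. Thus \eqref{e:A} holds
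with $\gamma=1$ and $A=h^{1/p}$. On the other hand,
$v(ae^{i\vfi})\ge\log(h/|\vfi|)\ge p$ for $|\vfi|\le he^{-p}$, whence
\[
m_p(a,v)\ge p\Bigl(\frac{he^{-p}}{\pi}\Bigr)^{1/p}\ge\frac{pA}{\pi e}.
\]

\medskip
{\bf Example 2.} Theorem~\ref{t:3} fails for $\gamma=2$. Let $\lambda$ be the
area measure on $\D$. Then $\Lambda_p(t)\le2\pi t^2$ for every $p>0$. For
$0<s\le1$ the set $\D\cap D(z,s)$ contains the disc
$D((1-\frac s2)z,\frac s2)$, so $\lambda(D(z,s))\ge\pi s^2/4$. By
\eqref{e:discs},
\[
v(z)\ge\frac{\delta}{16}\int_0^1\frac{s\,ds}{(s+\delta)^2}
\ge\frac{\delta}{16}\Bigl(\log\frac1\delta-1\Bigr).
\]
Consequently $m_p(r,v)/(1-r)\to\infty$ as $r\uparrow1$.

\end{document}
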